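\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\maxleaves}{\textsc{Maximum Leaf Spanning Arborescence}}
\newcommand{\GreedyStart}{\textsc{GreedyStart}}
\newcommand{\FewLonely}{\textsc{FewLonely}}
\newcommand{\SquarePImp}{\textsc{Square$^+$Imp}}

\begin{document}

\title{Counting lonely nodes to find leafy arborescences in DAGs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A message sent along a spanning arborescence has to be relayed by every node
  that is not a leaf, so one looks for arborescences with many leaves.
  Fernandes and Lintzmayer obtained a $7/5$-approximation for this problem on
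  rooted directed acyclic graphs. We give a short, self-contained proof of
  their result. After a greedy step, our algorithm reduces, by local changes,
  the number of nodes that have no sibling. The analysis is one count of
  disjoint paths, and needs no matching theory, weight distribution, or list of
  configurations. With a matching subroutine, the same paths give the known
  ratio $4/3$. We also give a short proof of the ratio $7/5$ for the original
  algorithm of Fernandes and Lintzmayer.
\end{abstract}

\maketitle

\section{Introduction}

Suppose one node of a network has a message for all the others. If the message
travels along a spanning arborescence, then the leaves only listen, while every
other node needs equipment to relay it. The cheapest arborescence is therefore
the one with the most leaves.

A \emph{rooted dag} is a directed graph with no directed cycle and with a
node~$r$, its \emph{root}, from which all nodes can be reached. A \emph{spanning
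arborescence} of a rooted dag~$D$ is a spanning subgraph that contains exactly
one path from~$r$ to each node. Its \emph{leaves} are its nodes of out-degree
zero. The \maxleaves\ problem asks for a spanning arborescence with as many
leaves as possible, and we write $\opt(D)$ for this number of leaves. An
\emph{$\alpha$-approximation} is a polynomial-time algorithm that always finds
one with at least $\opt(D)/\alpha$ leaves.

On general digraphs, Daligault and Thomass\'e~\cite{DT} achieved ratio~$92$. On
rooted dags, Schwartges, Spoerhase, and Wolff~\cite{SSW} proved MaxSNP-hardness
and gave a $2$-approximation. Fernandes and Lintzmayer lowered the ratio
to~$3/2$~\cite{FL1} and then to~$7/5$~\cite{FL2}. The proof of the latter
combines a reduction to weighted independent sets, a weight distribution with
ten configurations, and a case study of the components of an auxiliary graph.
Neuwohner~\cite{N} shortened the reduction by viewing an arborescence as a
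partition of the non-root nodes into sets of siblings. She reached ratio~$4/3$
with swaps of up to ten sets and a two-stage charging argument.

In this view, the problem is a case of \emph{complementary set cover}, in which
one maximizes the number of elements minus the number of sets in a cover. That
problem has an older literature, mostly under the name of color saving.
Halld\'orsson~\cite{H} obtained ratio~$4/3$ there, and the semi-local
optimization of Duh and F\"urer~\cite{DF}, which is built on maximum matchings,
gives smaller ratios through longer analyses~\cite{ACKK,DF}. So we claim no new
ratio. Our purpose is a simpler proof.

We borrow the greedy step from~\cite{FL1,FL2} and its short analysis
from~\cite{N}. The idea of then keeping the number of singleton sets small comes
from~\cite{DF,H}, and bounding the number of long disjoint alternating paths
goes back to Hopcroft and Karp~\cite{HK}. What we add is a way to obtain the
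paths. We arrange each set of siblings of an optimal solution in a cyclic order.
The comparison with the optimum then takes place in a digraph with all in- and
out-degrees at most one, where the paths are automatically disjoint. An
improvement just copies the optimal parents along a path, and this works even if
the path returns to a set of siblings it has already visited.

Section~\ref{sec:parents} describes the greedy step, and
Section~\ref{sec:lonely} derives the $7/5$-approximation. These two sections
are the complete proof, and they use no outside result. The next two sections
are supplements. Section~\ref{sec:matchings} uses matchings to speed up the
algorithm and reach ratio~$4/3$. Section~\ref{sec:back} proves the ratio~$7/5$
for the very algorithm of~\cite{FL2}. We close with some remarks in
Section~\ref{sec:remarks}.

\section{Parent functions and the greedy step}
\label{sec:parents}

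Let $D$ be a rooted dag with node set~$V$ and root~$r$, and let $n=|V|$. A
\emph{parent function}~$p$ assigns to each node $x\neq r$ an
in-neighbor~$p(x)$. As $D$ is acyclic, going repeatedly from a node to its
parent always ends at~$r$. So the parent functions are exactly the spanning
arborescences of~$D$, and the number of leaves of~$p$ is
\[
  \ell(p) \ = \ n-|p(V\setminus\{r\})| .
\]

Algorithm~\ref{alg:greedy} fixes the parents of some of the nodes.

\begin{algorithm}[H]
\begin{algorithmic}[1]
  \State $U\gets V\setminus\{r\}$
  \For{each $v\in V$}
    \If{$v$ has at least four out-neighbors in $U$}
      \State make $v$ the parent of these nodes and remove them from $U$
    \EndIf
  \EndFor
\end{algorithmic}
\caption{\GreedyStart($D$)}
\label{alg:greedy}
\end{algorithm}

From now on, $U$ is the set left by \GreedyStart, and $R$ is the set of nodes
removed from~$U$. Every node has at most three out-neighbors in~$U$. A
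\emph{completion} is a parent function that keeps the parents chosen for~$R$.

For any parent function~$p$, group the nodes of~$U$ according to their parents,
and call the groups \emph{$p$-classes}. Each has one, two, or three nodes. Let
\[
  w(p) \ = \ |U|-|p(U)| \ = \sum_{\text{$p$-classes } C}(|C|-1).
\]
Throughout the paper, $q$ denotes a fixed parent function with
$\ell(q)=\opt(D)$.

\begin{lemma}\label{lem:greedy}
  If $\alpha\geq\frac43$ and $p$ is a completion with $w(q)\leq\alpha\,w(p)$,
  then $\opt(D)\leq\alpha\,\ell(p)$.
\end{lemma}
\begin{proof}
  The function $q$ takes at least $|q(U)|$ values, and $p$ takes at most
  $|R|/4+|p(U)|$ values. Since $n=1+|R|+|U|$,
  \[
    \ell(q) \ \leq \ 1+|R|+w(q)
    \ \leq \ \alpha\Bigl(1+\tfrac34|R|+w(p)\Bigr) \ \leq \ \alpha\,\ell(p).
    \qedhere
  \]
\end{proof}

\section{Reducing the number of lonely nodes}
\label{sec:lonely}

A node of~$U$ is \emph{$p$-lonely} if it is alone in its $p$-class. Let $s(p)$
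be the number of nodes of~$U$ that are not $p$-lonely. A class of size two or
three contributes to $w(p)$ one half or two thirds of its size. Hence, for every
parent function~$p$,
\begin{equation}\label{eq:sw}
  \tfrac12\,s(p) \ \leq \ w(p) \ \leq \ \tfrac23\,s(p).
\end{equation}
It is thus enough to make $s(p)$ almost as large as~$s(q)$.
Algorithm~\ref{alg:lonely} does this by local search. Its parameter~$k$ is a
fixed positive integer.

\begin{algorithm}[H]
\begin{algorithmic}[1]
  \State run \GreedyStart($D$) and let $p$ be any completion
  \While{some completion $p'$ with $s(p')>s(p)$ differs from $p$ on at most
         $2k$ nodes}
    \State $p\gets p'$
  \EndWhile
  \State \Return $p$
\end{algorithmic}
\caption{\FewLonely($D$, $k$)}
\label{alg:lonely}
\end{algorithm}

There are at most $n$ iterations, and each inspects $n^{O(k)}$ completions, so
the running time is polynomial.

To compare a completion~$p$ with~$q$, let $\sigma$ be a permutation of~$U$ whose
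cycles are the $q$-classes. So $x$ and $\sigma(x)$ have the same parent in~$q$,
and they are distinct unless $x$ is $q$-lonely. Call two nodes \emph{partners}
if they form a $p$-class of size two. For each $x\in U$ such that $\sigma(x)$
has a partner, draw an arrow
\[
  x \ \longrightarrow \ \text{the partner of } \sigma(x).
\]
At most one arrow leaves each node, at most one enters it, and none enters a
$p$-lonely node. Therefore, following the arrows from a $p$-lonely node for as
long as possible, we trace a path, and the paths from different $p$-lonely nodes
are disjoint. We call these paths \emph{chains}.

For a chain $x_0,\dots,x_j$, we write $y_i=\sigma(x_i)$. By construction,
\begin{equation}\label{eq:chain}
  \{x_0\},\ \{y_0,x_1\},\ \dots,\ \{y_{j-1},x_j\}
  \ \text{ are $p$-classes, and $y_j$ has no partner.}
\end{equation}
The nodes $y_i$ may themselves lie on the chain, and the next proof allows for
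this.

\begin{lemma}\label{lem:chain}
  Let $x_0,\dots,x_j$ be a chain with no $q$-lonely node, and let
  $W=\{x_0,y_0,\dots,x_j,y_j\}$. The completion $p'$ that agrees with $q$ on~$W$
  and with $p$ elsewhere has $s(p')>s(p)$.
\end{lemma}
\begin{proof}
  For each~$i$, the nodes $x_i$ and $y_i$ are distinct and have the same parent
  in~$p'$. So no node of~$W$ is $p'$-lonely, while $x_0$ was $p$-lonely.

  It remains to see that no node $z\in U\setminus W$ becomes lonely. Suppose the
  $p$-class $C$ of~$z$ has at least two nodes. The classes listed
  in~\eqref{eq:chain} are contained in~$W$, so $C$ is not one of them, and thus
  $C\cap W\subseteq\{y_j\}$. If $y_j\in C$, then $|C|=3$, because $y_j$ has no
  partner. So $C\setminus W$ has at least two nodes, one of them being~$z$, and
  they keep their common parent.
\end{proof}

\begin{theorem}\label{thm:main}
  \FewLonely$(D,k)$ is a $\frac43(1+\frac1k)$-approximation for \maxleaves\ on
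  rooted dags. In particular, \FewLonely$(D,20)$ is a $\frac75$-approximation.
\end{theorem}
\begin{proof}
  Let $p$ be the output. There are $|U|-s(p)$ chains. As they are disjoint, at
  most $|U|-s(q)$ of them contain a $q$-lonely node. Let $x_0,\dots,x_j$ be any
  of the others. Lemma~\ref{lem:chain} improves $p$ by changing at most $2(j+1)$
  parents, and the algorithm has stopped, so $j\geq k$. None of $x_1,\dots,x_j$
  is $p$-lonely, so there are at most $s(p)/k$ such chains. Hence
  \[
    |U|-s(p) \ \leq \ |U|-s(q)+\frac{s(p)}{k},
  \]
  that is, $s(q)\leq(1+\frac1k)\,s(p)$. By~\eqref{eq:sw},
  \[
    w(q) \ \leq \ \tfrac23\,s(q) \ \leq \ \tfrac23\bigl(1+\tfrac1k\bigr)s(p)
    \ \leq \ \tfrac43\bigl(1+\tfrac1k\bigr)w(p),
  \]
  and Lemma~\ref{lem:greedy} finishes the proof.
\end{proof}

\section{Handling long chains with matchings}
\label{sec:matchings}

The running time of \FewLonely$(D,20)$ is a polynomial of high degree. We now
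replace its exhaustive search by the semi-local step of Duh and
F\"urer~\cite{DF}, which handles chains of any length. Maximizing $s(p)$ exactly
is a packing problem for edges and triangles, of a kind long known to be
tractable~\cite{CHP,HeK}. The only result we use is that a maximum matching in a
graph can be found in polynomial time~\cite{E}.

A \emph{pair} or a \emph{triple} is a set of two or three nodes of~$U$ that have
a common in-neighbor. There are at most $n$ triples. A \emph{packing} is a
collection of disjoint pairs and triples. Giving each set of a packing a common
parent, and arbitrary parents to the rest of~$U$, yields a completion in which
no covered node is lonely.

Change the loop of \FewLonely\ as follows. Try each collection of disjoint
triples that arises from the $p$-classes of size three by inserting or deleting
at most one triple. Extend it to a packing by a maximum matching among the pairs
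that avoid its triples. If one of these packings covers more than $s(p)$ nodes,
replace $p$ by a corresponding completion and repeat. Otherwise, return~$p$. In
total, $O(n^2)$ maximum matchings are computed.

\begin{theorem}\label{thm:43}
  The modified algorithm is a $\frac43$-approximation for \maxleaves\ on rooted
  dags.
\end{theorem}
\begin{proof}
  Let $p$ be the output. It suffices to show that every chain contains a
  $q$-lonely node, for then $s(q)\leq s(p)$, and we apply~\eqref{eq:sw} and
  Lemma~\ref{lem:greedy}.

  Suppose the chain $x_0,\dots,x_j$ contains none. Let $h\leq j$ be largest such
  that $x_0,\dots,x_h$ lie in distinct $q$-classes. Then the sets
  $P_i=\{x_i,y_i\}$, for $0\leq i\leq h$, are disjoint pairs. Let $A$ be the
  packing formed by the $p$-classes of size at least two, and remove from it the
  pairs $\{y_i,x_{i+1}\}$ with $i<h$.

  If $h=j$, delete $y_j$ from its triple in~$A$, if it lies in one, and insert
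  $P_0,\dots,P_h$. If $h<j$, then $x_{h+1}$ lies in the $q$-class of some $x_m$
  with $m\leq h$. The $p$-class $\{y_h,x_{h+1}\}$ is disjoint from the earlier
  ones in~\eqref{eq:chain}, since these do not contain~$y_h$. So $x_{h+1}$ is in
  none of $P_0,\dots,P_h$. Remove $\{y_h,x_{h+1}\}$ as well, and insert
  $P_0,\dots,P_h$, with $P_m$ enlarged to the triple $P_m\cup\{x_{h+1}\}$.

  Either way, we get a packing that covers $x_0$ and all the nodes covered
  before, and at most one triple was inserted or deleted. So the algorithm would
  not have stopped.
\end{proof}

\section{Back to the algorithm of Fernandes and Lintzmayer}
\label{sec:back}

The main theorem of~\cite{FL2} is stated for a particular algorithm, called
\textsc{MaxLeaves-12MIS} with subroutine \SquarePImp. We prove that statement
too, using only Lemma~\ref{lem:greedy} from the previous sections.

In our terms, the algorithm runs \GreedyStart\ and then builds a packing~$A$ by
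local search. Say that the \emph{score} of a pair is~$4$ and that of a triple
is~$9$. The search applies two kinds of improvements, claws and augmenting
paths. Each can be found in polynomial time and raises the total score, so the
search ends after $O(n)$ improvements. Its stopping rule guarantees the
following.
\begin{enumerate}
  \item[(i)] If $X$ is a packing whose sets all meet one same set of~$A$, then
    the score of~$X$ is at most the total score of the sets of~$A$ that $X$
    meets.
  \item[(ii)] In the graph whose edges are the pairs that avoid the triples
    of~$A$, the matching formed by the pairs of~$A$ has no augmenting path.
\end{enumerate}
The output is a completion~$p$ in which each set of~$A$ has a common parent. So
$w(p)\geq w(A)$, where $w(A)=\sum_{B\in A}(|B|-1)$.

As in~\cite{B,FL2}, the proof distributes weight between the two solutions. We
send it from~$A$ to the optimum, which lets one rule replace the list of
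configurations.

\begin{theorem}[Fernandes and Lintzmayer~\cite{FL2}]\label{thm:FL}
  \textsc{MaxLeaves-12MIS} with \SquarePImp\ is a $\frac75$-approximation for
  \maxleaves\ on rooted dags.
\end{theorem}
\begin{proof}
  By Lemma~\ref{lem:greedy}, it suffices to prove $10\,w(q)\leq14\,w(A)$. Call a
  node of~$U$ \emph{free} if $A$ does not cover it, and call a $q$-class
  \emph{open} if it contains a free node. Let $K$ be the multigraph on the
  $q$-classes in which each pair of~$A$ is an edge, possibly a loop, joining the
  classes of its two nodes. The degree $d(Q)$ of a class~$Q$ is the number of
  its nodes that lie in pairs of~$A$.

  Each component of~$K$ contains at most one free node. Indeed, any two nodes of
  a class form a pair, so a path in~$K$ between the classes of two free nodes,
  even one of length zero, gives an augmenting path, contrary to~(ii).

  Each triple $B$ of~$A$ has a node in a class that is not open. Otherwise, for
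  each class $Q$ that meets~$B$, add the free node of~$Q$ to $Q\cap B$. This
  gives a packing with three pairs, or with a pair and a triple, that meets
  only~$B$. Its score is at least $12>9$, contrary to~(i).

  Now let each pair of~$A$ give $7$ to each of its nodes. Let each triple of~$A$
  give $10$ to each of its nodes in an open class, and $8$ to each of the
  others. A pair gives $14$ and a triple at most~$28$, so the total is at most
  $14\,w(A)$. The \emph{surplus} of a class~$Q$ is what its nodes receive minus
  $10(|Q|-1)$. It equals
  \[
    -3\,d(Q) \ \text{ if $Q$ is open,} \qquad\text{and}\qquad
    10-2|Q|-d(Q) \ \geq \ 4-d(Q) \ \geq \ 1 \ \text{ otherwise.}
  \]
  We show that each component of~$K$ has nonnegative total surplus, which
  completes the proof. This is clear unless its only open class~$Q$ exists and
  has degree $1$ or~$2$.

  If $d(Q)=1$, the degrees of the other classes $Q'$ of the component have an
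  odd sum, so the sum of the positive numbers $4-d(Q')$ is odd. If it were~$1$,
  there would be just one other class, of degree~$3$. That class would be a
  triple meeting only two pairs of~$A$, and $9>8$ contradicts~(i). So the sum is
  at least~$3$, as needed.

  If $d(Q)=2$, then $Q$ is a triple, and it has no loop, by~(i) and $9>4$.
  Suppose an edge $e$ joins $Q$ to a class $Q'$ with $d(Q')\geq2$. Let $P$
  consist of the node of~$e$ in~$Q'$ and another node of~$Q'$ that lies in a
  pair of~$A$. Both $Q$ and $P$ meet~$e$, and together they meet at most three
  sets of~$A$, all of them pairs. Then $9+4>12$ contradicts~(i). So $Q$ has two
  distinct neighbors of degree~$1$, whose surpluses add up to at least~$6$.
\end{proof}

\section{Final remarks}
\label{sec:remarks}

Counting lonely nodes cannot by itself give a ratio below~$4/3$ for~$w$. If the
$q$-classes are the two rows of a $2\times3$ grid and the $p$-classes are its
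three columns, then no node is lonely, yet $w(q)=4$ and $w(p)=3$. To do better
one must also reward triples, as in~\cite{ACKK,DF}. It would be interesting to
know whether chains can shorten those analyses as well.

Acyclicity was used only to ensure that every choice of parents is an
arborescence. So Sections~\ref{sec:parents} to~\ref{sec:matchings} apply equally
to complementary set cover, with the set chosen to cover an element playing the
role of its parent. On digraphs with cycles, copying parents along a chain may
close a cycle, and a further idea would be needed.

\end{document}
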